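\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\is}[2]{\left\langle#1\,\middle|\,#2\right\rangle}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Ww}{\mathds{W}}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\C}{\mathrm{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Dom}{\mathsf{D}}
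\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\Idem}{\mathrm{Idem}}
\newcommand{\Idemn}{\mathrm{Idem}_{\mathrm{nor}}}

\numberwithin{equation}{section}

\begin{document}

\title[Duality of Normal Idempotent States]{A Short Proof of the Duality of Normal Idempotent States on a Locally Compact Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{idempotent state, locally compact quantum group, pre-subgroup, multiplicative unitary}

\subjclass[2020]{Primary: 46L67, Secondary: 43A05, 46L89}

\begin{abstract}
We give an elementary proof of the theorem of Kasprzak and So{\l}tan that co-duality of coideals puts the normal idempotent states on a locally compact quantum group $\mathbb{G}$ in bijection with those on $\widehat{\mathbb{G}}$. The support of such a state, multiplied by its Fourier transform, is shown to be a projection of rank one. A unit vector in the range of this projection implements both the state and its dual. The argument does not refer to the antipode, the scaling group or modular theory, and it needs no earlier result on idempotent states.
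\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The idempotent probability measures on a locally compact group are the Haar measures of its compact subgroups, a fact going back to \cite{KI}. Pal's example \cite{Pal} shows that a quantum group may have further idempotent states, and this larger class has been described by means of coideals and group-like projections, see e.g.~\cite{FS,SaSk,KK,FK}. Kasprzak and So{\l}tan \cite{KS} regard idempotent states as ``compact quasi-subgroups'' and call a quasi-subgroup \emph{open} when its state is normal. Their duality theorem (\cite[Theorems 4.12 and 4.13]{KS}) matches the open compact quasi-subgroups of a locally compact quantum group $\GG$ with those of $\hh{\GG}$, and it characterizes them by integrability of the co-dual coideal.

In this paper we prove that theorem, in full generality, by showing that a normal idempotent state and its dual are two restrictions of one vector state. Let $s$ be the support of a normal idempotent state $\omega$ and let $P$ be its Fourier transform, i.e.~the slice of the Kac-Takesaki operator $\ww$ by $\omega$. The main step is the formula
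\[
sP\eta(x)=\omega(x)\eta(s),
\]
where $\eta$ is the GNS map of the right Haar measure. It takes a few lines to derive, and it shows that $sP$ is the projection onto a single unit vector $\Omega$. This vector satisfies $\ww(\Omega\tens\Omega)=\Omega\tens\Omega$, an equation which reads the same for $\GG$ and for $\hh{\GG}$.

The proof in \cite{KS} runs differently. It starts from invariance of idempotent states under the unitary antipode and the scaling group (\cite{SaSk}) and uses strong right invariance to show that $s$ is group-like. It then appeals to the Podle\'s condition, to invariance of $s$ under the modular group, to a square-integrability criterion for Fourier transforms, to biduality of coideals and to the correspondences of \cite{KK,FK}. None of these is used below.

Vectors with $\ww(\Omega\tens\Omega)=\Omega\tens\Omega$ are the \emph{pre-subgroups} introduced in finite dimension by Baaj, Blanchard and Skandalis, and the idea of attaching a pair of projections to such a vector is theirs (\cite[Section 3]{BBS}). Franz and Skalski proved that on a finite quantum group every idempotent state comes from a pre-subgroup (\cite[Theorem 3.2]{FS}), using the tracial Haar state and the counit. Our contribution is a way of producing the vector on an arbitrary locally compact quantum group. Fourier transforms of integrable group-like projections are studied in \cite{LVD} and \cite[Section 4]{LWW}. There the group-like property and integrability are hypotheses, whereas for the support of a state both have to be proved.

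We keep the conventions of \cite{KS}. Thus $\psi$ is the right Haar measure on $\Linf(\GG)$, and $\Ltwo(\GG)$ is its GNS space, with scalar product linear in the second variable. The domain $\Dom(\eta)=\{x\mid\psi(x^*x)<\infty\}$ of $\eta$ is a $\sigma$-weakly dense left ideal in $\Linf(\GG)$. Hats mark the objects belonging to $\hh{\GG}$, and $\upsilon_\xi$ denotes the vector functional $\is{\xi}{\,\cdot\;\xi}$. We rely on the following basic facts from \cite{KV,KV2}, stated for the right Haar measure as in \cite{MNW}.
\begin{enumerate}[\indent(W1)]
\item The unitary $\ww\in\Linf(\hh{\GG})\vtens\Linf(\GG)$ satisfies $\Delta(x)=\ww(x\tens\I)\ww^*$ for $x\in\Linf(\GG)$. The slices $(\nu\tens\id)(\ww)$ with $\nu\in\Linf(\hh{\GG})_*$ lie in $\C_0(\GG)$ and are $\sigma$-weakly dense in $\Linf(\GG)$.
\item If $\mu\in\Linf(\GG)_*$ and $x\in\Dom(\eta)$ then $(\id\tens\mu)\Delta(x)\in\Dom(\eta)$ and
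\[
\eta\bigl((\id\tens\mu)\Delta(x)\bigr)=(\id\tens\mu)(\ww)\eta(x).
\]
\item The dual $\hh{\GG}$ is a locally compact quantum group whose dual is $\GG$. Its GNS space is identified with $\Ltwo(\GG)$ in such a way that $\hh{\ww}=\Sigma\ww^*\Sigma$, where $\Sigma$ is the flip. In particular $\hh{\Delta}(y)=\Sigma\ww^*(\I\tens y)\ww\Sigma$.
\end{enumerate}
States which are not assumed to be normal live on the universal algebra $\C_0^\uu(\GG)$. It comes with a comultiplication $\Delta^\uu$ and the reducing morphism $\Lambda:\C_0^\uu(\GG)\to\C_0(\GG)$, and by \cite{univ} we have:
\begin{enumerate}[\indent(W1)]
\setcounter{enumi}{3}
\item There is a unitary $\Ww\in\M(\C_0(\hh{\GG})\tens\C_0^\uu(\GG))$ such that
\[
(\id\tens\Lambda)(\Ww)=\ww,\qquad(\id\tens\Delta^\uu)(\Ww)=\Ww_{12}\Ww_{13},\qquad\Ww_{23}\ww_{12}\Ww_{23}^*=\ww_{12}\Ww_{13}.
\]
The slices $(\nu\tens\id)(\Ww)$ with $\nu\in\Linf(\hh{\GG})_*$ are norm dense in $\C_0^\uu(\GG)$.
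\end{enumerate}
We also use two properties of a contraction $T$ on a Hilbert space: if $T^2=T$ then $T$ is an orthogonal projection, and if $\is{\xi}{T\xi}=1$ for a unit vector $\xi$ then $T\xi=\xi$.

A \emph{left coideal} is a von Neumann subalgebra $\sN\subset\Linf(\GG)$ with $\Delta(\sN)\subset\Linf(\GG)\vtens\sN$. It is \emph{integrable} when $\psi|_\sN$ is semifinite, i.e.~when $\sN\cap\Dom(\eta)$ is $\sigma$-weakly dense in $\sN$. Its \emph{co-dual} is $\dd{\sN}=\sN'\cap\Linf(\hh{\GG})$.

Section \ref{IdempSt} defines the objects attached to an idempotent state. In Section \ref{Supp} we prove the rank one property and identify normal idempotent states with pre-subgroups. Section \ref{Dual} contains the duality (Theorem \ref{duality}), its converse (Theorem \ref{converse}) and a few consequences.

\section{Idempotent states and their coideals}\label{IdempSt}

Let $\Idem(\GG)$ be the set of states $\omega$ on $\C_0^\uu(\GG)$ with $\omega*\omega=\omega$, where $\omega*\mu=(\omega\tens\mu)\circ\Delta^\uu$. For $\omega\in\Idem(\GG)$ and $x\in\Linf(\GG)$ put
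\[
P_\omega=(\id\tens\omega)(\Ww),\qquad E_\omega(x)=(\id\tens\omega)\bigl(\Ww(x\tens\I)\Ww^*\bigr),\qquad\sN_\omega=E_\omega\bigl(\Linf(\GG)\bigr).
\]
By (W4) the map $\mu\mapsto(\id\tens\mu)(\Ww)$ is injective and takes convolutions to products. So $P_\omega\in\Linf(\hh{\GG})$ is an idempotent contraction, hence an orthogonal projection, and it determines $\omega$. The map $E_\omega$ is normal and positive, and the last identity in (W4) gives
\begin{equation}\label{slice}
E_\omega\bigl((\nu\tens\id)(\ww)\bigr)=(\nu\tens\id)\bigl(\ww(P_\omega\tens\I)\bigr),\qquad\nu\in\Linf(\hh{\GG})_*.
\end{equation}
In view of (W1), $E_\omega$ is therefore an idempotent map on $\Linf(\GG)$, and $\sN_\omega$ is the $\sigma$-weak closure of the set of elements \eqref{slice}. It is known that $\sN_\omega$ is a left coideal (\cite{SaSk,KK}). This explains the terminology, but the proofs will not depend on it.

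The following description of the co-dual comes from \cite[Theorem 3.1]{FK}. We repeat its short proof.

\begin{lemma}\label{codual}
Let $\omega\in\Idem(\GG)$ and $y\in\Linf(\hh{\GG})$. Then $y\in\dd{\sN_\omega}$ if and only if $\hh{\Delta}(y)(\I\tens P_\omega)=y\tens P_\omega$.
\end{lemma}

\begin{proof}
The operator $y$ commutes with all elements \eqref{slice} exactly when $(\I\tens y)\ww(P_\omega\tens\I)=\ww(P_\omega\tens y)$. Multiply by $\ww^*$ on the left and flip the legs.
\end{proof}

We identify $\mu\in\Linf(\GG)_*$ with $\mu\circ\Lambda$ and write $\Idemn(\GG)=\Idem(\GG)\cap\Linf(\GG)_*$. For $\omega\in\Idemn(\GG)$ we have $P_\omega=(\id\tens\omega)(\ww)$ and $E_\omega=(\id\tens\omega)\circ\Delta$, so (W2) reads
\begin{equation}\label{etaE}
\eta\bigl(E_\omega(x)\bigr)=P_\omega\eta(x),\qquad x\in\Dom(\eta).
\end{equation}

\begin{remark}\label{unique}
Let $\omega\in\Idemn(\GG)$. By (W2) we have $\sN_\omega\cap\Dom(\eta)=E_\omega(\Dom(\eta))$. This set is $\sigma$-weakly dense in $\sN_\omega$, so $\sN_\omega$ is integrable. By \eqref{etaE} its image under $\eta$ is dense in the range of $P_\omega$. Thus $\sN_\omega$ determines $P_\omega$, and hence $\omega$.
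\end{remark}

\section{Supports and pre-subgroups}\label{Supp}

The \emph{support} $s_\omega$ of a normal state $\omega$ is the smallest projection on which $\omega$ takes the value $1$ (it is denoted by $Q_\omega^\perp$ in \cite{KS}). We have $\omega(xs_\omega)=\omega(x)$ for all $x$, and $s_\omega bs_\omega=0$ whenever $b\geq0$ and $\omega(b)=0$. In this section we drop the index from $s_\omega$, $P_\omega$ and $E_\omega$.

\begin{lemma}\label{L}
Let $\omega\in\Idemn(\GG)$ and $x\in\Linf(\GG)$. Then
\begin{enumerate}[\indent\rm(1)]
\item\label{L1} $\ww(P\tens s)=P\tens s$,
\item\label{L2} $E(x)s=\omega(x)s=sE(x)$,
\item\label{L3} $x\in\sN_\omega$ if and only if $\Delta(x)(\I\tens s)=x\tens s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad \eqref{L1}. Put $X=(\ww-\I)(P\tens\I)$. Then
\[
(\id\tens\omega)(X^*X)=P\bigl((\id\tens\omega)(2\I-\ww-\ww^*)\bigr)P=P(2\I-2P)P=0.
\]
So for every vector $\xi$ the positive element $b=(\upsilon_\xi\tens\id)(X^*X)$ has $\omega(b)=0$. Hence $\|X(\xi\tens s\zeta)\|^2=\is{\zeta}{sbs\zeta}=0$ for all $\zeta$, i.e.~$X(\I\tens s)=0$.

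Ad \eqref{L2}. For $x=(\nu\tens\id)(\ww)$, formula \eqref{slice} and statement \eqref{L1} give
\[
E(x)s=(\nu\tens\id)\bigl(\ww(P\tens s)\bigr)=\nu(P)s=\omega(x)s.
\]
This extends to all $x$ by normality, and the second equality follows on taking adjoints.

Ad \eqref{L3}. If $\Delta(x)(\I\tens s)=x\tens s$ then applying $\id\tens\omega$ gives $E(x)=x$. Conversely, let $E(x)=x$, take $\mu\in\Linf(\GG)_*$ and put $z=(\mu\tens\id)\Delta(x)$. By coassociativity $E(z)=z$. Also $\omega(z)=\mu(E(x))=\mu(x)$, so $zs=\mu(x)s$ by \eqref{L2}. As $\mu$ is arbitrary, $\Delta(x)(\I\tens s)=x\tens s$.
\end{proof}

For compact quantum groups a form of statement \eqref{L2} is contained in \cite[Lemma 3.1]{FS}, and statement \eqref{L3} is \cite[Lemma 4.4(1)]{KS}. The next theorem is the heart of the proof.

\begin{theorem}\label{rankone}
Let $\omega\in\Idemn(\GG)$. Then
\begin{enumerate}[\indent\rm(1)]
\item\label{R1} $s\in\Dom(\eta)$ and $sP=Ps$ is the orthogonal projection onto $\CC\eta(s)$,
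\item\label{R2} $\is{\eta(s)}{\eta(x)}=\psi(s)\omega(x)$ for all $x\in\Dom(\eta)$,
\item\label{R3} $(\id\tens\omega)\Delta(s)=s=(\omega\tens\id)\Delta(s)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Ad \eqref{R1} and \eqref{R2}. If $x\in\Dom(\eta)$ then $E(x)\in\Dom(\eta)$, so the left ideal $\Dom(\eta)$ contains $sE(x)=\omega(x)s$. Since $\omega$ does not vanish on the $\sigma$-weakly dense set $\Dom(\eta)$, we get $s\in\Dom(\eta)$. Now \eqref{etaE} yields
\begin{equation}\label{key}
sP\eta(x)=\eta\bigl(sE(x)\bigr)=\omega(x)\eta(s),\qquad x\in\Dom(\eta).
\end{equation}
Thus $sP$ maps $\Ltwo(\GG)$ into the line $\CC\eta(s)$, and it fixes $\eta(s)$ because $\omega(s)=1$. It is therefore an idempotent contraction, hence the orthogonal projection onto this line. In particular $sP=(sP)^*=Ps$. The scalar product of $\eta(s)$ with both sides of \eqref{key} gives \eqref{R2}.

Ad \eqref{R3}. By \eqref{R1} we have $P\eta(s)=Ps\eta(s)=\eta(s)$. As $\eta$ is injective, \eqref{etaE} shows that $E(s)=s$, which is the first equality. The second is the first one applied to the opposite quantum group, i.e.~to $\Linf(\GG)$ with the flipped comultiplication and the two Haar measures interchanged. Indeed, $\omega$ is a normal idempotent state with support $s$ there as well.
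\end{proof}

Following \cite[Definition 3.4]{BBS}, we call a unit vector $\Omega\in\Ltwo(\GG)$ a \emph{pre-subgroup} of $\GG$ if $\ww(\Omega\tens\Omega)=\Omega\tens\Omega$. Instead of normalizing the phase, we identify proportional vectors.

\begin{corollary}\label{presub}
The map $\Omega\mapsto\upsilon_\Omega|_{\Linf(\GG)}$ is a bijection from the set of pre-subgroups of $\GG$ onto $\Idemn(\GG)$. The pre-subgroup corresponding to $\omega$ is $\Omega_\omega=\psi(s_\omega)^{-1/2}\eta(s_\omega)$.
\end{corollary}

\begin{proof}
Let $\Omega$ be a pre-subgroup and $\omega=\upsilon_\Omega|_{\Linf(\GG)}$. Since $\ww^*$ fixes $\Omega\tens\Omega$,
\[
(\omega\tens\omega)\Delta(x)=\is{\Omega\tens\Omega}{\ww(x\tens\I)\ww^*(\Omega\tens\Omega)}=\omega(x),
\]
so $\omega\in\Idemn(\GG)$. Moreover $\is{\Omega}{P\Omega}=\is{\Omega\tens\Omega}{\ww(\Omega\tens\Omega)}=1$ and $\is{\Omega}{s\Omega}=1$. Hence $sP\Omega=\Omega$, and $\Omega$ is proportional to $\Omega_\omega$ by Theorem \ref{rankone}\eqref{R1}. This proves injectivity.

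Now take any $\omega\in\Idemn(\GG)$. The unit vector $\Omega_\omega$ is fixed by $P$ and by $s$, so it is a pre-subgroup by Lemma \ref{L}\eqref{L1}. Theorem \ref{rankone}\eqref{R2} applied to $xs$ gives $\is{\Omega_\omega}{x\Omega_\omega}=\omega(xs)=\omega(x)$ for all $x\in\Linf(\GG)$.
\end{proof}

\section{Duality for open compact quasi-subgroups}\label{Dual}

\begin{theorem}[{\cite[Theorem 4.12]{KS}}]\label{duality}
For each $\omega\in\Idemn(\GG)$ there is exactly one $\dd{\omega}\in\Idemn(\hh{\GG})$ with $\sN_{\dd{\omega}}=\dd{\sN_\omega}$. It satisfies $(\dd{\omega}\tens\id)(\ww)=s_\omega$ and $\dd{\dd{\omega}}=\omega$.
\end{theorem}

\begin{proof}
Since $\hh{\ww}=\Sigma\ww^*\Sigma$, the quantum groups $\GG$ and $\hh{\GG}$ have the same pre-subgroups. By Corollary \ref{presub}, applied to both of them, the formula
\[
\dd{\omega}(y)=\is{\Omega_\omega}{y\Omega_\omega},\qquad y\in\Linf(\hh{\GG}),
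\]
defines an element of $\Idemn(\hh{\GG})$, and repeating the construction gives $\dd{\dd{\omega}}=\omega$.

Let $\mu\in\Linf(\GG)_*$. Using (W2) and then statements \eqref{R2} and \eqref{R3} of Theorem \ref{rankone}, we find that
\[
(\dd{\omega}\tens\mu)(\ww)=\frac{1}{\psi(s_\omega)}\is{\eta(s_\omega)}{\eta\bigl((\id\tens\mu)\Delta(s_\omega)\bigr)}=(\omega\tens\mu)\Delta(s_\omega)=\mu(s_\omega).
\]
Hence $(\dd{\omega}\tens\id)(\ww)=s_\omega$. As $P_{\dd{\omega}}=(\id\tens\dd{\omega})(\hh{\ww})$ is the adjoint of $(\dd{\omega}\tens\id)(\ww)$, we obtain the first of the equalities
\begin{equation}\label{swap}
P_{\dd{\omega}}=s_\omega,\qquad P_\omega=s_{\dd{\omega}}.
\end{equation}
The second is the first one with $(\hh{\GG},\dd{\omega})$ in place of $(\GG,\omega)$. Now Lemma \ref{L}\eqref{L3} for $\dd{\omega}$ and Lemma \ref{codual} for $\omega$ give
\[
\sN_{\dd{\omega}}=\bigl\{y\in\Linf(\hh{\GG})\bigm|\hh{\Delta}(y)(\I\tens P_\omega)=y\tens P_\omega\bigr\}=\dd{\sN_\omega}.
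\]
Uniqueness follows from Remark \ref{unique}.
\end{proof}

The converse is \cite[Theorem 4.13]{KS}, which is the implication \eqref{C2}$\Rightarrow$\eqref{C1} below.

\begin{theorem}\label{converse}
For $\omega\in\Idem(\GG)$ the following are equivalent:
\begin{enumerate}[\indent\rm(1)]
\item\label{C1} $\omega\in\Idemn(\GG)$,
\item\label{C2} $\dd{\sN_\omega}$ is integrable,
\item\label{C3} $\dd{\sN_\omega}\cap\Dom(\hh{\eta})\neq\{0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{duality} and Remark \ref{unique} give \eqref{C1}$\Rightarrow$\eqref{C2}, and \eqref{C2}$\Rightarrow$\eqref{C3} is trivial.

Assume \eqref{C3} and choose $y\in\dd{\sN_\omega}\cap\Dom(\hh{\eta})$ such that $\zeta=\hh{\eta}(y)$ has norm one. Let $\xi$ be any unit vector in the range of $P_\omega$. Lemma \ref{codual} shows that $(\id\tens\upsilon_\xi)\hh{\Delta}(y)=y$, so $(\id\tens\upsilon_\xi)(\hh{\ww})\zeta=\zeta$ by (W2) for $\hh{\GG}$. Therefore
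\[
\is{\xi}{(\id\tens\upsilon_\zeta)(\ww)\xi}=\overline{\is{\zeta\tens\xi}{\hh{\ww}(\zeta\tens\xi)}}=1,
\]
and the contraction $(\id\tens\upsilon_\zeta)(\ww)$ fixes $\xi$. In other words $(\id\tens\upsilon_\zeta)(\ww)P_\omega=P_\omega$. For $a=(\nu\tens\id)(\Ww)$ we now get from \eqref{slice}
\[
\upsilon_\zeta\bigl(E_\omega(\Lambda(a))\bigr)=\nu\bigl((\id\tens\upsilon_\zeta)(\ww)P_\omega\bigr)=\nu(P_\omega)=\omega(a).
\]
Such elements $a$ are dense in $\C_0^\uu(\GG)$, so $\omega$ is the normal functional $\upsilon_\zeta\circ E_\omega$.
\end{proof}

This completes the proof of the duality. The properties of the support from which it is deduced in \cite{KS} (Corollary 4.6 and Theorems 4.8 and 4.11 there) can now be read off.

\begin{corollary}
Let $\omega\in\Idemn(\GG)$ and $s=s_\omega$. Then $s\in\C_0(\GG)\cap\Dom(\eta)$ is a minimal and central projection of $\sN_\omega$, and
\[
\Delta(s)(\I\tens s)=s\tens s,\qquad\omega(x)=\frac{\psi(sxs)}{\psi(s)},\quad x\in\Linf(\GG).
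\]
\end{corollary}

\begin{proof}
We have $s=(\dd{\omega}\tens\id)(\ww)\in\C_0(\GG)$, and $s\in\sN_\omega\cap\Dom(\eta)$ by Theorem \ref{rankone}. Lemma \ref{L}\eqref{L2} gives minimality and centrality, and Lemma \ref{L}\eqref{L3} gives the first formula. The second is the equality $\omega(x)=\is{\Omega_\omega}{x\Omega_\omega}$.
\end{proof}

The duality reverses the order on idempotent states, cf.~\cite[Corollary 4.15]{KS}. Here $\omega\cleq\mu$ means that $\omega*\mu=\mu$, or equivalently that $P_\mu\leq P_\omega$.

\begin{corollary}
For $\omega,\mu\in\Idemn(\GG)$ the conditions $\omega\cleq\mu$, $s_\omega\leq s_\mu$ and $\dd{\mu}\cleq\dd{\omega}$ are equivalent.
\end{corollary}

\begin{proof}
The last two are equivalent by \eqref{swap}. If $P_\mu\leq P_\omega$ then $\ww(P_\mu\tens s_\omega)=P_\mu\tens s_\omega$ by Lemma \ref{L}\eqref{L1}. The support of $\dd{\mu}$ is $P_\mu$, so applying $\dd{\mu}\tens\id$ yields $s_\mu s_\omega=s_\omega$. Thus $\omega\cleq\mu$ implies $\dd{\mu}\cleq\dd{\omega}$, and the reverse implication is the same statement for $\hh{\GG}$.
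\end{proof}

Finally, the description of normal idempotent states on a compact quantum group (\cite[Theorem 4.16]{KS}) follows directly from \eqref{slice}.

\begin{proposition}
If $\GG$ is compact then $\omega\in\Idem(\GG)$ is normal exactly when $\sN_\omega$ is finite dimensional.
\end{proposition}

\begin{proof}
By Peter-Weyl theory (\cite{Wor}), $\Linf(\hh{\GG})$ is a product of matrix algebras and $\C_0(\hh{\GG})$ is their $\mathrm{c}_0$-sum. Moreover every finitely supported element equals $(\id\tens\mu)(\ww)$ for some $\mu\in\Linf(\GG)_*$. The map $\nu\mapsto(\nu\tens\id)(\ww)$ is injective, so by \eqref{slice} the space $\sN_\omega$ is finite dimensional if and only if $\Linf(\hh{\GG})P_\omega$ is, i.e.~if and only if $P_\omega$ is finitely supported. In that case $P_\omega=(\id\tens\mu)(\ww)$ with $\mu$ normal, whence $\omega=\mu$. Conversely, if $\omega$ is normal then the projection $P_\omega=(\id\tens\omega)(\ww)$ lies in $\C_0(\hh{\GG})$, so it is finitely supported.
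\end{proof}

\end{document}
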